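\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\Spec}{\mathrm{Sp}}
\newcommand{\NMT}{\mathrm{NMT}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}

\title[Spectral decomposition without crystal bases]
{Spectral decomposition of higher level vertex models without crystal bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Kirillov, Kuniba and Nakanishi
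which expands the character of any level $l$ integrable highest weight
$\widehat{sl}_n$-module in nonmovable tableaux on skew Young diagrams.
The path formula for the character, on which the original proof rests,
is not assumed. It is obtained from the Weyl--Kac formula by one
sign-reversing involution. The companion formula for the Kostka--Foulkes
polynomials is also treated.
\end{abstract}

\maketitle

\section{Introduction}

The one-dimensional configuration sum of the level $l$ vertex model of
$U_q(\widehat{sl}_n)$ is the character of an integrable module:
\begin{equation}\label{eq:path}
\ch\cL(\Lambda(K))(q,x)=\sum_{\vec s\in\cS_K}q^{E(\vec s)}e^{\wt(\vec s)}.
\end{equation}
This is the Date--Jimbo--Kuniba--Miwa--Okado (DJKMO) correspondence
\cite{DJKMO}. Kirillov, Kuniba and Nakanishi \cite[Theorem 3.7]{KKN}
sorted the paths $\vec s$ by their sequences $\vec h$ of local energies,
and arrived at the {\it spectral decomposition}
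\begin{equation}\label{eq:intro}
\ch\cL(\Lambda(K))(q,x)
=\sum_{\vec h\in\Spec_K}q^{\sum_i i(h_i-k_i)}\,t_{\kappa(\vec h)}(x).
\end{equation}
Here $t_{\kappa(\vec h)}$ enumerates the {\it nonmovable tableaux} on a
finite skew diagram $\kappa(\vec h)$.

The deep step in their proof is \eqref{eq:path}, which they quote. It was
established through the Fock representation in \cite{DJKMO}, and through
crystal bases of the quantum affine algebra in \cite{JMMO,KMN}. Recent
treatments \cite{DDJ,H} still take it from the theory of perfect crystals.

In this paper we prove \eqref{eq:intro}, with \eqref{eq:path} included,
for every rank, level and highest weight. The only theorem quoted for this
purpose is the Weyl--Kac character formula. There are three steps.
\begin{itemize}
\item[(i)] Letting the rows of a tableau slide apart divides the path sum
by $\prod_{i\ge1}(1-q^i)$. The result is a sum over $n$-tuples of
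partitions subject to a cyclic system of inequalities
(Proposition \ref{prop:cyl}).
\item[(ii)] Divided by the same product, the Weyl--Kac formula becomes a
signed sum over the Weyl group and {\it all\/} $n$-tuples of partitions.
Exchanging the tails of two adjacent partitions cancels every term not
found in (i) (Proposition \ref{prop:inv}).
\item[(iii)] Deleting columns of height $n$ turns the paths with given
local energies into the nonmovable tableaux of a finite shape
(Proposition \ref{prop:finite}).
\end{itemize}
The saving lies in (i) and (ii), which take the place of the quantum
group, its crystal bases, the perfectness of the symmetric tensor crystal
and the path realization theorem.

Several of the ideas are known. The $n$-tuples in (i) are, after
conjugation, the cylindric partitions of Gessel and Krattenthaler
\cite{GK}. Their relation to paths goes back to \cite{DJKMO,JMMO}, and
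bijections of the kind used in (i) appear in \cite{T,FW,KR,DDJ}. The
exchange of tails is the Lindstr\"om--Gessel--Viennot method, which was
carried over to the cylinder in \cite{GK}. Foda and Welsh \cite{FW}
compared the outcome with the Weyl--Kac formula in the principal
specialization. The unspecialized identity in (ii) follows from Tingley's
crystal structure \cite{T}, and Feigin and Makhlin \cite{FM} obtained a
Hall--Littlewood deformation of it from a weighted Brion theorem. An
involution for paths, built on crystal operators, is used in \cite{SS}.
What we add is a direct form of the tail exchange which visibly preserves
the {\it whole\/} affine weight, and its use as a proof of
\eqref{eq:path}. The map in (iii) is that of \cite{KKN}; we verify its
properties in the coordinates introduced for (i).

Section \ref{sec:djkmo} contains (i) and (ii). Section \ref{sec:spec}
contains (iii) and the main theorem (Theorem \ref{thm:main}).
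Section \ref{sec:kostka} is a supplement on the other principal result of
\cite{KKN}, the decomposition of $K_{\lambda,(l^m)}(q)$. The short
argument there is essentially due to Lecouvey and Lenart \cite{LL}, and we
claim no novelty for it.

\section{DJKMO correspondence by an involution}\label{sec:djkmo}

\subsection{Energy function}

Fix $n\ge2$ and $l\ge1$. Let $\epsilon_1,\dots,\epsilon_n$ be the weights
of the vector representation of $sl_n$, whose sum is $0$, and put
$x_a=e^{\epsilon_a}$. The weight of a word or a tableau in the letters
$1,\dots,n$ is the sum of $\epsilon_a$ over its entries $a$.

Let $B_l$ be the set of weakly increasing words of length $l$ in these
letters. For $v\in B_l$ and $0\le a\le n$, let $v[a]$ be the number of
letters $\le a$ in $v$. The {\it energy function} is
\[
H(v',v)=\min_{\tau\in S_l}\#\{r\mid v'_r\ge v_{\tau(r)}\},
\qquad v',v\in B_l .
\]
The following descriptions of it are known
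(cf.\ \cite[Proposition 2.4]{KKN}, \cite[Theorem 1.6]{DDJ}).

\begin{lem}\label{lem:H}
For an integer $d\ge0$ the following are equivalent.
\begin{itemize}
\item[(a)] $H(v',v)\le d$.
\item[(b)] $v[a]\le d+v'[a-1]$ for $1\le a\le n$.
\item[(c)] Writing $v'$ above $v$, shifted $d$ boxes to the right, gives a
semistandard tableau.
\end{itemize}
\end{lem}

\begin{proof}
(a) $\Rightarrow$ (b). In any pairing of $v$ with $v'$, at most $v'[a-1]$
of the $v[a]$ letters $\le a$ of $v$ have a strictly smaller partner.
(b) $\Rightarrow$ (c). If $v_r=a$ and $r>d$, then
$r-d\le v[a]-d\le v'[a-1]$, so $v'_{r-d}<a$.
(c) $\Rightarrow$ (a). Pair the letters which share a column; at most $d$
pairs remain to be formed.
\end{proof}

\subsection{Paths and semistandard tableaux}

Let $K=(k_j)$ be an $n$-periodic sequence of nonnegative integers with
$k_1+\dots+k_n=l$. It corresponds to the dominant weight
$\Lambda=\Lambda(K)=k_n\Lambda_0+\sum_{a=1}^{n-1}k_a\Lambda_a$ of
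$\widehat{sl}_n$, with classical part
$\overline\Lambda=\sum_{a=1}^{n-1}k_a(\epsilon_1+\dots+\epsilon_a)$.
Choose $g:\Z\to\Z$ with $g(j+1)-g(j)=k_j$. The {\it ground state}
$\vec s^{\,(K)}=(s^{(K)}_i)_{i\ge1}$ is given by
\[
s_i^{(K)}[a]=g(i+a)-g(i),
\]
that is, the letter $a$ occurs $k_{i+a-1}$ times in $s^{(K)}_i$.

Write $\approx$ for equality of two sequences in all but finitely many
places. Let $\cS_K$ be the set of {\it paths}, the sequences
$\vec s=(s_i)_{i\ge1}$ in $B_l$ with $\vec s\approx\vec s^{\,(K)}$.
The {\it local energy map} is defined on all sequences in $B_l$ by
$\rho(\vec s)=(H(s_{i+1},s_i))_{i\ge1}$. Since
$s_i^{(K)}[a]-s_{i+1}^{(K)}[a-1]=k_i$, Lemma \ref{lem:H} gives
$\rho(\vec s^{\,(K)})=K$. For $\vec s\in\cS_K$ put
\[
E(\vec s)=\sum_{i\ge1}i\bigl(H(s_{i+1},s_i)-k_i\bigr),\qquad
\wt(\vec s)=\overline\Lambda+\sum_{i\ge1}\bigl(\wt(s_i)-\wt(s_i^{(K)})\bigr).
\]

Let $\vec h=(h_i)_{i\ge1}$ be any sequence of nonnegative integers, and
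choose integers $u_i$ with $u_{i+1}-u_i=h_i$. Let $\tilde\kappa(\vec h)$
be the infinite skew diagram whose $i$th row {\it from the bottom}
occupies the columns $u_i+1,\dots,u_i+l$. Writing $s_i$ in row $i$ gives a
tableau $T_{\vec h}(\vec s)$. We describe this row by the weakly
increasing function $p_i:\Z\to\Z$,
\[
p_i(a)=u_i+s_i[a]\quad(0\le a\le n),\qquad p_i(a+n)=p_i(a)+l .
\]
By Lemma \ref{lem:H}, $T_{\vec h}(\vec s)$ is semistandard if and only if
$\vec h\ge\rho(\vec s)$ termwise, and also if and only if
\begin{equation}\label{eq:col}
p_i(a)\le p_{i+1}(a-1)\qquad(i\ge1,\ a\in\Z).
\end{equation}
In that case $H(s_{i+1},s_i)=h_i$ holds for a given $i$ exactly when
\eqref{eq:col} is an equality for some $a$.

\subsection{Cylindric partitions}

Index the simple roots $\alpha_j$ of $\widehat{sl}_n$ by $j$ modulo $n$.
As usual, characters are written in $q$ and $x$ by means of
\[
e^{\Lambda}=e^{\overline\Lambda},\qquad e^{-\alpha_0}=qx_1/x_n,\qquad
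e^{-\alpha_a}=x_{a+1}/x_a\quad(1\le a<n).
\]
Thus $q=e^{-\delta}$, where $\delta=\alpha_0+\dots+\alpha_{n-1}$. We work
in $e^\Lambda\Z[[e^{-\alpha_0},\dots,e^{-\alpha_{n-1}}]]$, and write
$(q)_m=\prod_{i=1}^m(1-q^i)$ for $m\le\infty$.

Let $\cP$ be the set of $n$-periodic sequences $\pi=(\pi(j))_{j\in\Z}$ of
partitions $\pi(j)=(\pi_1(j)\ge\pi_2(j)\ge\cdots)$. Put
\[
\alpha(\pi)=\sum_{j \bmod n}\ \sum_{i\ge1}\pi_i(j)\,\alpha_{j-i}.
\]
Let $\cC_K\subset\cP$ be the subset defined by
\begin{equation}\label{eq:cyl}
\pi_i(j+1)\le\pi_i(j)+k_j\qquad(i\ge1,\ j\in\Z).
\end{equation}

\begin{prop}\label{prop:cyl}
\[
\frac1{(q)_\infty}\sum_{\vec s\in\cS_K}q^{E(\vec s)}e^{\wt(\vec s)}
=\sum_{\pi\in\cC_K}e^{\Lambda-\alpha(\pi)}.
\]
\end{prop}

\begin{proof}
The left hand side is the sum of $q^{\sum_i i(h_i-k_i)}e^{\wt(\vec s)}$
over all $\vec s\in\cS_K$ and $\vec h\approx K$ with
$\vec h\ge\rho(\vec s)$. For such a pair, place $T_{\vec h}(\vec s)$ so
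that $u_i=g(i)$ for large $i$, and set
\[
\pi_i(j)=g(j)-p_i(j-i).
\]
This is $n$-periodic in $j$ and vanishes for large $i$. Condition
\eqref{eq:col} says that $\pi_i(j)\ge\pi_{i+1}(j)$, and the monotonicity
of $p_i$ is \eqref{eq:cyl}. Conversely, $\pi\in\cC_K$ determines the
$p_i$, hence the words $s_i$ and the positions $u_i=p_i(0)$, and
$u_i\le p_i(1)\le u_{i+1}$. So the pairs $(\vec s,\vec h)$ are in
bijection with $\cC_K$.

Let $m_a=\sum_i\pi_i(i+a)$ be the coefficient of $\alpha_a$ in
$\alpha(\pi)$. From $\pi_i(i)=g(i)-u_i=\sum_{r\ge i}(h_r-k_r)$ we get
$m_0=\sum_i i(h_i-k_i)$. The number of letters $a$ in $s_i$ exceeds that
in $s_i^{(K)}$ by $\pi_i(i+a-1)-\pi_i(i+a)$. The term of
$(\vec s,\vec h)$ is therefore
$e^{\overline\Lambda}q^{m_0}\prod_{a=1}^nx_a^{m_{a-1}-m_a}
=e^{\Lambda-\alpha(\pi)}$.
\end{proof}

\subsection{Cancellation in the Weyl--Kac formula}

Let $W$ be the affine Weyl group, $\sigma_j$ the reflection in $\alpha_j$,
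and $\hat\rho$ a weight with $\langle\hat\rho,\alpha_j^\vee\rangle=1$ for
all $j$. The Weyl--Kac formula \cite[Theorem 10.4]{Kac} for the
irreducible module $\cL(\Lambda)$ with dominant integral highest weight
$\Lambda$ reads
\[
\ch\cL(\Lambda)=
\frac{\sum_{w\in W}\sgn(w)\,e^{w(\Lambda+\hat\rho)-\hat\rho}}
{\prod_{\beta>0}(1-e^{-\beta})^{\operatorname{mult}\beta}} .
\]
A column of length $r$ in $\pi(j)$ contributes
$\alpha_{j-1}+\dots+\alpha_{j-r}$ to $\alpha(\pi)$. As $j$ runs modulo $n$
and $r\ge1$, these sums give each positive real root once and each
positive multiple of $\delta$ exactly $n$ times. The multiplicities of
these roots are $1$ and $n-1$, respectively. Hence
\begin{equation}\label{eq:WK}
\frac{\ch\cL(\Lambda)}{(q)_\infty}
=\sum_{(w,\pi)\in W\times\cP}\sgn(w)\,
e^{w(\Lambda+\hat\rho)-\hat\rho-\alpha(\pi)},
\end{equation}
where each monomial occurs finitely often.

\begin{prop}\label{prop:inv}
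The sum \eqref{eq:WK} is equal to
$\sum_{\pi\in\cC_K}e^{\Lambda-\alpha(\pi)}$.
\end{prop}

\begin{proof}
Given $(w,\pi)$, choose $b:\Z\to\Z$ with
\[
b(j+1)-b(j)=c_j:=\langle w(\Lambda+\hat\rho),\alpha_j^\vee\rangle ;
\]
the additive constant will not matter. Since $w(\Lambda+\hat\rho)$ has
level $l+n$, we have $b(j+n)=b(j)+l+n$. Replacing $w$ by $\sigma_jw$
subtracts $c_j\alpha_j$ from $w(\Lambda+\hat\rho)$, and its effect on $b$
is to exchange $b(j')$ and $b(j'+1)$ for all $j'\equiv j \bmod n$. Put
\[
y_i(j)=b(j)-\pi_i(j).
\]
Then $y_1\le y_2\le\cdots$ pointwise, and $y_i=b$ for large $i$.

Suppose that every $y_i$ is a strictly increasing function. Then so is
$b$, so $w(\Lambda+\hat\rho)$ is dominant, which forces $w=1$. For $w=1$
we have $c_j=k_j+1$, and the strict increase of all $y_i$ is precisely
\eqref{eq:cyl}. These pairs give the required sum. We cancel the others.

{\it The exchange.}
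Take the least $i$ for which $y_i$ is not strictly increasing. Call
$j\in\Z$ a {\it record\/} if $y_i(j)<y_i(j')$ for all $j'>j$. The set of
records is $n$-periodic, is not all of $\Z$, and is nonempty because
$y_i(j)\to\infty$ as $j\to\infty$. Take the least $j\ge1$ such that $j+1$
is a record and $j$ is not. Then $y_i(j)\ge y_i(j+1)$. Define $y'$ by
exchanging
\begin{equation}\label{eq:swap}
y_r(j)\longleftrightarrow y_{r+1}(j+1)\qquad\text{for all }r\ge i,
\end{equation}
and likewise for all translates of $j$ by $n\Z$. The two new sequences are
\begin{align*}
y'_\bullet(j)&=\bigl(y_1(j),\dots,y_{i-1}(j),\
 y_{i+1}(j+1),\,y_{i+2}(j+1),\dots\bigr),\\
y'_\bullet(j+1)&=\bigl(y_1(j+1),\dots,y_i(j+1),\
 y_i(j),\,y_{i+1}(j),\dots\bigr).
\end{align*}
Both are weakly increasing, since $y_i(j+1)\le y_i(j)$ and, if $i>1$,
$y_{i-1}(j)<y_{i-1}(j+1)\le y_{i+1}(j+1)$. Their limits have been
exchanged. Thus $y'$ is the array of a pair $(\sigma_jw,\pi')$ with
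$\pi'\in\cP$, which has the opposite sign.

{\it It is an involution.}
The functions $y_1,\dots,y_{i-1}$ are unchanged. The function $y_i$
changes only on $j+n\Z$, and still
$y'_i(j)=y_{i+1}(j+1)\ge y_i(j+1)=y'_i(j+1)$. A position whose value is at
least the next value is not a record, and it may be ignored in deciding
whether another position is one. So $y'_i$ has the same records as $y_i$.
The same $i$ and $j$ are chosen for $y'$, and \eqref{eq:swap} restores $y$.

{\it It preserves the weight.}
For each $r\ge1$, the parts $\pi_r(j)$ and $\pi_{r+1}(j+1)$ multiply the
same root $\alpha_{j-r}$ in $\alpha(\pi)$, and their sum
\[
b(j)+b(j+1)-y_r(j)-y_{r+1}(j+1)
\]
is unchanged. The one remaining part of these two partitions is
$\pi_1(j+1)$, which multiplies $\alpha_j$. It decreases by $c_j$, because
$y_1(j+1)$ stays in place while $b(j+1)$ becomes $b(j)$. Hence
$\alpha(\pi')=\alpha(\pi)-c_j\alpha_j$, and so
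$\sigma_jw(\Lambda+\hat\rho)-\alpha(\pi')=w(\Lambda+\hat\rho)-\alpha(\pi)$.
\end{proof}

\begin{exm}
Let $n=2$, $\Lambda=\Lambda_0$ and $w=1$, with $b(1)=0$, $b(2)=1$,
$b(3)=3$. For $\pi(1)=(2)$ and $\pi(2)=(2,1,1)$ we find $i=2$, $j=1$, and
\[
\begin{array}{l}
y_\bullet(1)=(-2,\mathbf{0},\mathbf{0},\mathbf{0},\dots)\\
y_\bullet(2)=(-1,0,\mathbf{0},\mathbf{1},\dots)
\end{array}
\longleftrightarrow
\begin{array}{l}
y'_\bullet(1)=(-2,\mathbf{0},\mathbf{1},\mathbf{1},\dots)\\
y'_\bullet(2)=(-1,0,\mathbf{0},\mathbf{0},\dots).
\end{array}
\]
So $\pi'(1)=(3,1)$ and $\pi'(2)=(1)$. Here $c_1=1$,
$\alpha(\pi)=3\alpha_0+3\alpha_1$ and $\alpha(\pi')=3\alpha_0+2\alpha_1$.
\end{exm}

Propositions \ref{prop:cyl} and \ref{prop:inv} together prove

\begin{thm}[DJKMO correspondence]\label{thm:path}
Formula \eqref{eq:path} holds for every $K$.
\end{thm}

\section{Spectral decomposition}\label{sec:spec}

\subsection{Spectrum and finite diagrams}

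The {\it spectrum} is the set $\Spec_K=\rho(\cS_K)$. If
$T_{\vec h}(\vec s)$ is semistandard, then \eqref{eq:col} gives
\begin{equation}\label{eq:chain}
u_i+l=p_i(n)\le p_{i+1}(n-1)\le\dots\le p_{i+n}(0)=u_{i+n}.
\end{equation}

\begin{lem}\label{lem:spec}
A sequence $\vec h$ in $\{0,\dots,l\}$ lies in $\Spec_K$ if and only if
$\vec h\approx K$ and $h_i+\dots+h_{i+n-1}\ge l$ for all $i\ge1$.
\end{lem}

\begin{proof}
Necessity follows from $\rho(\vec s^{\,(K)})=K$ and \eqref{eq:chain}.
Conversely, define $\vec s$ by $p_i(a)=\min(u_{i+a},u_i+l)$ for
$0\le a\le n$. Then \eqref{eq:col} holds, with equality at $a=1$, so
$\rho(\vec s)=\vec h$. For large $i$ the minimum is $u_{i+a}$, so
$\vec s\in\cS_K$.
\end{proof}

For $\vec h\in\Spec_K$, let $J$ be the last index with $h_J\ne k_J$, or
$J=0$ if $\vec h=K$. The {\it finite part\/} $(h_1,\dots,h_J)$ determines
$\vec h$. The inequality of Lemma \ref{lem:spec} is an equality for $i>J$,
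and for $i=J$ it says that $h_J>k_J$. So the set $\Spec_{K,\mathrm{fin}}$
of finite parts consists of the empty sequence and the sequences
$(h_1,\dots,h_J)$ in $\{0,\dots,l\}$ with
\[
h_J>k_J,\qquad h_i+\dots+h_{i+n-1}\ge l\quad(1\le i<J),
\]
where $h_r=k_r$ for $r>J$. In terms of the right ends of the rows,
\begin{equation}\label{eq:ends}
u_i+l<u_{J+n}\quad(i\le J),\qquad u_i+l=u_{i+n}\quad(i>J).
\end{equation}

Let $\kappa(\vec h)=\kappa(h_1,\dots,h_J)$ be the part of
$\tilde\kappa(\vec h)$ in the columns $\le u_{J+n}$. By \eqref{eq:ends},
its first $J$ rows end before column $u_{J+n}$, and its other nonempty
rows end in that column. A deleted column $c>u_{J+n}$ meets the rows $i$
with $u_i<c\le u_{i+n}$, so it has height $n$.

\subsection{Nonmovable tableaux and the character $\chi_{\vec h}$}

\begin{defn}[\cite{KKN}]
A semistandard skew tableau is {\it nonmovable} if no single row can be
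pushed one box to the left so that the result is again a semistandard skew
tableau. The bottom row starts at the left margin and so cannot be pushed.
\end{defn}

Let $\NMT(\kappa)$ be the set of nonmovable tableaux of shape $\kappa$ in
the letters $1,\dots,n$, and put
$t_\kappa(x)=\sum_{T\in\NMT(\kappa)}e^{\wt(T)}$.

\begin{prop}\label{prop:finite}
Let $\vec h\in\Spec_K$ and $\kappa=\kappa(\vec h)$. Then
$\rho^{-1}(\vec h)\subset\cS_K$, and
$\vec s\mapsto T_{\vec h}(\vec s)|_\kappa$ is a weight-preserving
bijection from $\rho^{-1}(\vec h)$ onto $\NMT(\kappa)$.
\end{prop}

\begin{proof}
Restriction is a bijection from the semistandard tableaux on
$\tilde\kappa(\vec h)$ to those on $\kappa$. Indeed, each deleted column
must read $1,\dots,n$. Such columns can always be restored: a restored box
with $d$ boxes below it contains $n-d$, while its left neighbour has at
least $d$ boxes below it and so contains at most $n-d$.

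Let $T=T_{\vec h}(\vec s)$ be semistandard. For $i>J$ all terms of
\eqref{eq:chain} are equal. This gives $H(s_{i+1},s_i)=h_i$ for $i>J$. For
$i\ge J+n$ it also gives $p_i(a)=u_{i+a}$ $(0\le a\le n)$, that is,
$s_i=s_i^{(K)}$. In particular $\vec s\in\cS_K$.

Now push a row of $T|_\kappa$ to the left. For a row above row $J+1$ this
spoils the skew shape, since it ends in the same column as the row
beneath. Consider row $i+1$ with $1\le i\le J$. No conflict arises with
the row above it, because rows increase weakly. The shape stays skew
exactly when $h_i\ge1$, and then by Lemma \ref{lem:H} there is no conflict
with row $i$ exactly when $H(s_{i+1},s_i)\le h_i-1$. This holds for $i=J$
too: row $J$ ends before column $u_{J+n}$, so the boxes deleted from row
$J+1$ would not reach it. Therefore $T|_\kappa$ is nonmovable if and only
if $\rho(\vec s)=\vec h$.

Finally, fix $M\ge J+2n$. The first $M$ rows of $T$ consist of
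$T|_\kappa$, some complete columns $1,\dots,n$ of weight $0$, and their
boxes to the right of column $u_{M+1}$. These last boxes lie in rows
$i>J+n$, where $s_i=s_i^{(K)}$ and $h_i=k_i$. So they have the same weight
for $T$ as for $T^0=T_K(\vec s^{\,(K)})$. Subtracting the two
decompositions, we get
\[
\wt(\vec s)-\overline\Lambda=\wt(T|_\kappa)-\wt(T^0|_{\kappa(K)}).
\]
The tableau $T^0|_{\kappa(K)}$ consists of $k_a$ columns reading
$1,\dots,a$ for each $a<n$, so its weight is $\overline\Lambda$.
\end{proof}

Put $\chi_{\vec h}(x)=\sum_{\vec s\in\rho^{-1}(\vec h)}e^{\wt(\vec s)}$.
The energy takes the constant value $\sum_i i(h_i-k_i)$ on
$\rho^{-1}(\vec h)$. Hence Theorem \ref{thm:path} and Proposition
\ref{prop:finite} yield the main theorem.

\begin{thm}[{\cite[Theorem 3.7]{KKN}}]\label{thm:main}
{\rm (i)} $\chi_{\vec h}=t_{\kappa(\vec h)}$ for every $\vec h\in\Spec_K$.

{\rm (ii)} For every dominant integral weight $\Lambda(K)$ of level $l$,
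\begin{align*}
\ch\cL(\Lambda(K))(q,x)
&=\sum_{\vec h\in\Spec_K}q^{\sum_{i\ge1}i(h_i-k_i)}\,t_{\kappa(\vec h)}(x)\\
&=\sum_{(h_1,\dots,h_J)\in\Spec_{K,\mathrm{fin}}}
q^{\sum_{i=1}^Ji(h_i-k_i)}\,t_{\kappa(h_1,\dots,h_J)}(x).
\end{align*}
\end{thm}

\section{Kostka--Foulkes polynomials of rectangular weight}\label{sec:kostka}

For finitely many rows, sliding the rows apart leads to the Cauchy
identity. This is the method of \cite[Section 3]{LL}, where it is phrased
in terms of crystals. The standard facts on Schur functions used below can
be found in \cite[Chapter I]{Ma}.

Let $\lambda$ and $\mu$ denote partitions of $lm$ with at most $m$ parts,
and let $z=(z_1,\dots,z_m)$. The Kostka--Foulkes polynomials are defined
\cite[Chapter III]{Ma} by $s_\lambda=\sum_\mu K_{\lambda,\mu}(q)P_\mu$,
where
\[
P_\mu=\frac1{v_\mu}\sum_{w\in S_m}
w\Bigl(z^\mu\prod_{i<j}\frac{1-qz_j/z_i}{1-z_j/z_i}\Bigr).
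\]
Of the normalizing constants we need only $v_{(l^m)}=(q)_m/(1-q)^m$.

For $d\in\Z_{\ge0}^{m-1}$, let $\mathrm{Sh}_d$ be the skew diagram with
$m$ rows of length $l$ in which the $i$th row from the top starts $d_i$
boxes to the right of the next. Put $c(d)=\sum_i(m-i)d_i$. Let
$\mathrm{LR}_0(\mathrm{Sh}_d,\lambda)$ be the set of nonmovable tableaux
of this shape and of content $\lambda$ whose rows, read from right to left
and from the top down, form a lattice word.

\begin{thm}[{\cite[Theorem 5.4]{KKN}}]
\[
K_{\lambda,(l^m)}(q)=\sum_{d\in\Z_{\ge0}^{m-1}}q^{c(d)}\,
|\mathrm{LR}_0(\mathrm{Sh}_d,\lambda)|.
\]
\end{thm}

\begin{proof}
Call the right hand side $R$. The lattice condition on a list of $m$ rows
does not involve $d$. By Lemma \ref{lem:H}, as before, the rows form a
semistandard tableau on $\mathrm{Sh}_d$ exactly when $d$ is termwise at
least their sequence of local energies, and a nonmovable one exactly when
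equality holds. So by the Littlewood--Richardson rule, $R/(q)_{m-1}$ is
the coefficient of $s_\lambda$ in $\sum_dq^{c(d)}s_{\mathrm{Sh}_d}$.

Let $\gamma$ run over the partitions with at most $m$ parts, and put
$d_{m-i}=\gamma_i-\gamma_{i+1}$ for $1\le i<m$. Then
$|\gamma|=c(d)+m\gamma_m$, and $\mathrm{Sh}_d$ is $(\gamma+(l^m))/\gamma$
rotated by $180$ degrees. Rotation preserves skew Schur functions. Writing
$\CT$ for the constant term in $z$, we get from the orthogonality of Schur
polynomials
\[
\frac R{(q)_m}=\sum_\gamma q^{|\gamma|}c_{\gamma\lambda}^{\gamma+(l^m)}
=\frac1{m!}\CT\Bigl[s_\lambda(z)z^{-(l^m)}\prod_{i\ne j}
\Bigl(1-\frac{z_i}{z_j}\Bigr)
\sum_\gamma q^{|\gamma|}s_\gamma(z)s_\gamma(z^{-1})\Bigr].
\]
By the Cauchy identity the inner sum is $\prod_{i,j}(1-qz_i/z_j)^{-1}$.
Thus $R=L(s_\lambda)$, where
\[
L(f)=\frac{v_{(l^m)}}{m!}\CT\Bigl[f(z)\,z^{-(l^m)}
\prod_{i\ne j}\frac{1-z_i/z_j}{1-qz_i/z_j}\Bigr]
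\]
and everything is expanded in powers of $q$. The $m!$ terms of $P_\mu$
contribute equally to $L(P_\mu)$, so
\[
L(P_\mu)=\frac{v_{(l^m)}}{v_\mu}\CT\Bigl[z^{\mu-(l^m)}
\prod_{i<j}\frac{1-z_i/z_j}{1-qz_i/z_j}\Bigr].
\]
The product is a power series in the $z_i/z_{i+1}$ with constant term $1$.
Since $\mu$ dominates $(l^m)$, the factor $z^{\mu-(l^m)}$ is a monomial in
the same ratios with nonnegative exponents. Hence
$L(P_\mu)=\delta_{\mu,(l^m)}$, and $R=K_{\lambda,(l^m)}(q)$.
\end{proof}

\end{document}
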